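\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\NE}{\mathrm{NE}}

\begin{document}
\title[A reversible quintic Li\'enard system as a folded quadratic system]
{Global Dynamics of a Reversible Quintic Li\'enard System
via a Fold onto the Bogdanov--Takens Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the classification, due to Cao,
Sadri, Tang and Wang, of the bifurcations and global phase portraits of
\[
\dot x=y,\qquad \dot y=a_0x+a_1x^3+a_2x^5+y(b_0x+b_1x^3),\qquad a_2\ne0 .
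\]
The substitution $u=x^2$ turns the right half-plane into a half-plane of the
quadratic Bogdanov--Takens system. One shooting lemma, one uniqueness lemma
and one barrier lemma then produce all the global bifurcation surfaces. We
also prove that the triple intersection previously located numerically exists,
and we show that two entries in the original list of portraits must each be
split in two.
\end{abstract}
\maketitle

\section{Introduction and main results}

To classify a family of Li\'enard equations $\ddot x+f(x)\dot x+g(x)=0$, one
has to control limit cycles and separatrix connections for all parameter
values. The basic example is the Bogdanov--Takens family, where $f$ is linear
and $g$ is quadratic. It has at most one limit cycle \cite{Coppel,LRW}, its
global bifurcation diagram is described in \cite{Perko}, and its loop curve is
estimated in \cite{GGPT}.

When $f$ and $g$ are odd, the equation is reversible under
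$(x,\dot x,t)\mapsto(-x,\dot x,-t)$. Cao, Sadri, Tang and Wang \cite{CSTW}
recently classified the reversible system
\begin{equation}\label{main}
\dot x=y,\qquad \dot y=a_0x+a_1x^3+a_2x^5+y(b_0x+b_1x^3),\qquad a_2\neq0 .
\end{equation}
Their proof, the only one we know, goes through fifteen parameter regions. It
applies Li\'enard uniqueness criteria in four of them and needs a separate
barrier or shooting argument for most connections. We observe that
\eqref{main} is a doubled half-plane of a Bogdanov--Takens system. The fifteen
regions merely record where the edge of the half-plane lies, and each argument
has to be made only once.

The half-turn $(x,y)\mapsto(-x,-y)$ changes the signs of $b_0$ and $b_1$, so
we assume that $b_1<0$, or that $b_1=0\ge b_0$. Put
\[
P(u)=2(a_0+a_1u+a_2u^2),\qquad Q(u)=b_0+b_1u,\qquad \Delta=a_1^2-4a_0a_2 .
\]
The regions of \cite{CSTW} are determined by the roots of $P$ as follows.
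\begin{center}\small
\begin{tabular}{l|ccccccc}
roots & none $\ge0$ & $0,0$ & $-,0$ & $0,+$ & double $+$ & $-,+$ & distinct $+,+$\\ \hline
$a_2>0$ & $\Omega_4,\Omega_5,\Omega_6$ & $\Omega_1$ & $\Omega_1$ & $\Omega_9$
 & $\Omega_{10}$ & $\Omega_{13}$ & $\Omega_{14}$\\
$a_2<0$ & $\Omega_4,\Omega_5,\Omega_7$ & $\Omega_2$ & $\Omega_3$ & $\Omega_8$
 & $\Omega_{11}$ & $\Omega_{12}$ & $\Omega_{15}$
\end{tabular}
\end{center}
For $\Delta\ge0$ let
\[
e=\frac{-a_1-\sqrt\Delta}{2a_2},\qquad
r=\max\Big\{0,\frac{-a_1+\sqrt\Delta}{2a_2}\Big\},\qquad h=-b_1e,
\]
and let $r=0$ for $\Delta<0$. The equilibria in $x\ge0$ are the origin $O$,
the point $A=(\sqrt r,0)$, which may equal $O$, and, in
\[
\Omega_E:=\Omega_8\cup\Omega_{12}\cup\Omega_{14}\cup\Omega_{15},
\]
the antisaddle $E=(\sqrt e,0)$. We write $Y_\pm$ for the positive and negative
$y$-semiaxes and $\infty_\pm$ for their ends on the Poincar\'e disc. The
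symbol $X\to X'$ denotes an orbit segment in $x>0$ running from $X$ to $X'$.
Finally, for $b_1<0$ let
\begin{equation}\label{psi}
\psi=\begin{cases}
\dfrac{a_1b_1}{a_2}+b_1r-\dfrac{2a_2}{b_1}
 &\text{in }\Omega_2,\Omega_8,\Omega_{11},\Omega_{15},
 \text{ and in }\Omega_3\text{ if }b_1\ge a_2\sqrt{-2/a_1},\\[3mm]
\dfrac{a_1b_1}{2a_2}-\dfrac{4a_2}{b_1}
 &\text{in }\Omega_9\text{ if }b_1\le-a_2\sqrt{-8/a_1}.
\end{cases}
\end{equation}
Set $\psi=+\infty$ in the rest of $\Omega_3\cap\{b_1<0\}$. Set $\psi=-\infty$
in the rest of $\Omega_9$, and whenever $b_1=0$.

The next two theorems are Theorems 1.1 and 1.2 of \cite{CSTW} in this
notation, with the correction explained in Remark~\ref{rem:compare}.

\begin{theorem}[Local and global bifurcations]\label{thm1}
System \eqref{main} has the following bifurcations. Those in $x>0$ are
accompanied by their mirror images.
\begin{itemize}
\item[(i)] A pitchfork occurs at $O$ when $a_0=0\ne a_1$.
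\item[(ii)] Its two branches meet in a generalized pitchfork when $a_0=a_1=0$.
\item[(iii)] A saddle-node bifurcation occurs at $A$ in
$\Omega_{10}\cup\Omega_{11}$ when $b_0\ne h$.
\item[(iv)] A Hopf bifurcation occurs at $E$ in $\Omega_E$ when $b_0=h$ and
$b_1<0$. The weak focus has order one. It is stable if $a_2>0$ and unstable if
$a_2<0$.
\item[(v)] A generic Bogdanov--Takens bifurcation occurs at $A$ in
$\Omega_{10}\cup\Omega_{11}$ when $b_0=h$ and $b_1<0$.
\item[(vi)] If $P(u)>0$ for small $u>0$, then $O$ is a saddle. Otherwise $O$
has one elliptic and one hyperbolic sector if $a_0=0\ne b_0$ and
$b_0^2+8a_1\ge0$, and is a center if not. In particular, its type changes on
$\{a_0=0,\ a_1<0,\ b_0^2+8a_1=0\}$.
\item[(vii)] For $b_0=b_1=0$ the system is Hamiltonian, every antisaddle is a
center, and $A$ is a cusp in $\Omega_{10}\cup\Omega_{11}$.
\item[(viii)] The portrait near infinity bifurcates exactly when $a_2<0$ and
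$b_1=0$; see Section~\ref{sec:inf}.
\item[(ix)] Periodic annuli break on $b_0=\psi$, where in
$\Omega_{12}\cap\{b_1<0\}$ the value $\psi$ is a uniquely determined
continuous function of the other coefficients. If $a_2<0$, the separatrix
entering $A$ from the fourth quadrant on its right is bounded for $b_0>\psi$
and comes from $\infty_-$ for $b_0\le\psi$. In the latter case no annulus
reaches infinity, and an elliptic sector at $O$ is unbounded. In $\Omega_9$
the bounded annulus is destroyed by a connection $O\to A$.
\item[(x)] In $\Omega_E$ there is a continuous function
$\varphi(a_0,a_1,a_2,b_1)$, with $\varphi=0$ if $b_1=0$ and
$\sgn(\varphi-h)=\sgn a_2$ if $b_1<0$, such that a limit cycle exists in $x>0$
exactly when $b_0$ lies strictly between $h$ and $\varphi$. It is unique and
hyperbolic, stable if $a_2>0$ and unstable if $a_2<0$. It and its mirror image
are the only limit cycles of \eqref{main}. A separatrix loop in $x\ge0$ exists
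exactly when $b_0=\varphi$. If $a_2<0$, this loop is based at $A$, and
$\psi<\varphi$.
\item[(xi)] In $\Omega_{10}\cup\Omega_{14}$ there are continuous functions
$p,q$ of $(a_0,a_1,a_2,b_1)$, decreasing in $b_1$, such that a separatrix of
$A$ forms a connection $O\to A$ exactly when $b_0=p$, and $A\to O$ exactly
when $b_0=q$. In $\Omega_{10}$, $p<h<q$. In $\Omega_{14}$ the loop of
{\rm(x)} is based at $O$ if $q<p$, is based at $A$ if $p<q$, and is
heteroclinic if $p=q$. For $b_1<0$ the orders that occur in $\Omega_{14}$ are
exactly
\begin{equation}\label{orders}
q<h<\varphi<p,\qquad q=h<\varphi<p,\qquad h<q<\varphi<p,\qquad h<p=\varphi=q,
\end{equation}
and those obtained by exchanging $p$ and $q$. Let $\sigma=a_1+2\sqrt\Delta$.
For $b_1=0$, the number $p=-q$ has the sign of $\sigma$. For $b_1<0$, we have
$h<p$ if $\sigma\ge0$ and $h<q$ if $\sigma\le0$. For fixed $a_i$, each of the
equations $p=h$ and $q=h$ has at most one solution $b_1<0$.
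\end{itemize}
\end{theorem}

We describe a portrait by listing its separatrices in $x>0$. A segment that
meets $Y_\pm$ continues as its mirror image. For example, $O\to Y_-$ is half
of a homoclinic orbit. The letter $K$ stands for the limit cycle if there is
one, and for $E$ otherwise. The \emph{dual} of a list is obtained by reversing
all arrows and exchanging the subscripts $\pm$.

\begin{theorem}[Global phase portraits]\label{thm2}
The separatrices of \eqref{main} in $x>0$, other than the limit cycle, are
given by Tables~\ref{t1} and~\ref{t2}. Up to topological equivalence, the
portrait on the Poincar\'e disc is determined by the following data: its row;
whether there is a limit cycle; in Table~\ref{t1}, whether $r=0$; and in
Table~\ref{t1} and rows 25--27, whether $b_1=0$. When $b_1<0$, the other data
agree and there is no limit cycle, row 2 is equivalent to row 3 and row 6 to
row 8.

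Apart from the annuli around $\pm E$ in the Hamiltonian case, the periodic
annuli are as follows. There is a bounded one when $r>0$ in Table~\ref{t1},
and in rows 12, 13, 22, 26. There is one reaching infinity in rows 1--3 and
6--8.
\end{theorem}

\begin{table}[ht]\footnotesize\centering
\begin{tabular}{rll>{\raggedright\arraybackslash}p{6.2cm}}
\hline
& condition & separatrices & labels in \cite{CSTW}\\ \hline
\multicolumn{4}{l}{\emph{Outside $\Omega_E$. In rows 2--5, $A$ is a
saddle-node or has an elliptic sector.}}\\
1 & $A$ a center or cusp & $[\infty_-\to Y_-]$ &
 $I_2,I_8,I_{14},I_{17},I_{19}$; $I_5,I_{11},I_{15},I_{18},I_{20}$; $C_2$; $I_{38}$\\
2 & $Q(r)>0$ & $A\to Y_-$, $[\infty_-\to Y_-]$ & $I_1,I_7,\NE^+$; $I_{35}$\\
3 & $Q(r)<0$, $b_0>\psi$ & $Y_+\to A$, $[\infty_-\to Y_-]$ &
 $I_3,I_9,\NE_1^-$; $I_6,I_{12},\NE_0^-$; $I_{36}$; $I_{39}$\\
4 & $Q(r)<0$, $b_0=\psi$ & $[\infty_-\to A]$ & $\PA_1,\PA_2,B^-$; $\PA_5$\\
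5 & $Q(r)<0$, $b_0<\psi$ & $\infty_-\to A$, $[\infty_-\to A]$ &
 $I_4,I_{10},\NE_2^-$; $I_{37}$\\ \hline
\multicolumn{4}{l}{\emph{In $\Omega_8\cup\Omega_{12}\cup\Omega_{15}$.}}\\
6 & $b_0>\varphi$ & $K\to A\to Y_-$, $[\infty_-\to Y_-]$ &
 $I_{21},H_1,I_{40},H_2$; $I_{22},I_{41}$; $I_{58},H_4$; $I_{59}$\\
7 & $b_0=\varphi$ & $A\to A$, $[\infty_-\to Y_-]$ &
 $\HL_1,\HL_2$; $I_{25},I_{44}$; $\HL_4$; $I_{62}$\\
8 & $\psi<b_0<\varphi$ & $Y_+\to A\to E$, $[\infty_-\to Y_-]$ &
 $I_{23},I_{42}$; $I_{26},I_{45}$; $I_{60}$; $I_{63}$\\
9 & $b_0=\psi$ & $A\to E$, $[\infty_-\to A]$ & $\PA_3,\PA_6$; $\PA_7$\\
10 & $b_0<\psi$ & $\infty_-\to A\to E$, $[\infty_-\to E]$ &
 $I_{24},I_{43}$; $I_{61}$\\ \hline
\end{tabular}
\smallskip
\caption{The case $a_2<0$. If $r>0$, add $Y_+\to A\to Y_-$ on the left of
$A$. The bracketed orbit is the separatrix of $\infty_-$, which is absent if
$b_1=0$. Semicolons separate the variants of a row.}\label{t1}
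\end{table}

\begin{table}[ht]\footnotesize\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{rllll}
\hline
& condition & dual condition & separatrices & labels in \cite{CSTW}\\ \hline
11 & $A=O$ & & none & $\Omega_1,\Omega_6,I_{13},I_{16}$\\
12 & $O$ a center & & $Y_+\to A\to Y_-$ & $\Omega_{13},I_{29}$\\ \hline
\multicolumn{5}{l}{\emph{In $\Omega_9$, with $b_0^2+8a_1\ge0$.}}\\
13 & $0<b_0<\psi$ & & $O\to Y_-$, $Y_+\to A\to Y_-$ & $I_{28},\NE_2^+$\\
14 & $b_0=\psi$ & & $O\to A\to Y_-$ & $\PA_4,B^+$\\
15 & $b_0>\max\{0,\psi\}$ & $b_0<0$ & $O\to\infty_+$, $O\to A\to Y_-$ &
 $I_{27},\NE_1^+$ / $I_{30},\NE^-$\\ \hline
\multicolumn{5}{l}{\emph{In $\Omega_{10}$.}}\\
16 & $b_0>q$ & $b_0<p$ & $A\to O\to\infty_+$, $A\to Y_-$ & $I_{31}$ / $I_{34}$\\
17 & $b_0=q$ & $b_0=p$ & $A\to O\to\infty_+$ & $E_2O$ / $OE_2$\\
18 & $h<b_0<q$ & $p<b_0<h$ & $\infty_-\to O\to\infty_+$, $A\to\infty_+$ &
 $I_{32}$ / $I_{33}$\\
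19 & $b_0=h$ & & $\infty_-\to O\to\infty_+$ & $C_1$\\ \hline
\multicolumn{5}{l}{\emph{In $\Omega_{14}$.}}\\
20 & $b_0>p,q$ & $b_0<p,q$ & $K\to O\to\infty_+$, $K\to A\to Y_-$ &
 $I_{46}$ / $I_{54},H_3^0$; $I_{53}$\\
21 & $\varphi<b_0<q$ & $p<b_0<\varphi$ &
 $\infty_-\to O\to\infty_+$, $K\to A\to\infty_+$ & $I_{47}$ / $I_{49},H_3^+$; $I_{48}$\\
22 & $\varphi<b_0<p$ & $q<b_0<\varphi$ & $K\to O\to Y_-$, $Y_+\to A\to Y_-$ &
 $I_{50}$ / $I_{52},H_3^-$; $I_{51}$\\
23 & $b_0=p>q$ & $b_0=q<p$ & $K\to O\to A\to Y_-$ & $OE_4^-$ / $E_4O^-$; $E_4O^0$\\
24 & $b_0=q>p$ & $b_0=p<q$ & $K\to A\to O\to\infty_+$ & $E_4O^+$ / $OE_4^+$; $OE_4^0$\\
25 & $b_0=\varphi<q$ & & $\infty_-\to O\to\infty_+$, $A\to A$ & $\HL_3^+$; $I_{56}$\\
26 & $b_0=\varphi<p$ & & $O\to O$, $Y_+\to A\to Y_-$ & $\HL_3^-$; $I_{55}$\\
27 & $b_0=p=q$ & & $O\to A\to O$ & $\HL_3^0$; $I_{57}$\\ \hline
\end{tabular}
\smallskip
\caption{The case $a_2>0$. In every row, add $\infty_-\to A\to\infty_+$ on the
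right of $A$. Under the dual condition, whose labels follow the slash, take
the dual list.}\label{t2}
\end{table}

\begin{remark}\label{rem:compare}
The figure captions of \cite{CSTW} assign one portrait to
$I_{24}\cup\PA_3\cup I_{43}\cup\PA_6$ and one to $I_{61}\cup\PA_7$. Each must
be split in two, because some orbits run from $\infty_-$ to $E$ in row 10 and
none does in row 9. For example, at the point
$(a_0,a_1,a_2,b_0,b_1)=(0,1,-1,-2,-1)$ of $I_{24}$, the curve $y=1-x^2$,
$x>1$, is such an orbit. The list of 49 portraits thus becomes a list of 51.
All other identifications in those captions are confirmed.

The existence of points with $b_1<0$ and $p=\varphi=q$ rests on numerical
evidence in \cite{CSTW}, and is proved here. As in \cite{CSTW}, we do not
count such points for fixed $a_i$. The results of \cite[Section~2]{CSTW} on
systems of arbitrary degree are not needed and are not reproved.
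\end{remark}

\begin{remark}
Folding a reversible system along its symmetry line is a classical device; see
\cite[Section~2]{LS} and, for Li\'enard centers, \cite{Chr}. Monotone shooting
goes back to the rotated fields of Duff \cite{Duff}. Lemma~\ref{lem:unique} is
known \cite{Coppel,LRW}, and our proof of it specializes Coppel's method of
folding, rescaling and comparing the two halves of a cycle. The invariant
curves behind \eqref{psi} are found in \cite{CSTW}, where parabolas also serve
as barriers; the invariant line of the quadratic system appears in
\cite{GGPT}. Weighted charts at infinity are those of \cite{DH}. None of the
results of these papers is assumed below.
\end{remark}

Section~\ref{sec:prelim} sets up the fold, and Section~\ref{sec:local} treats
the equilibria. Section~\ref{sec:global} constructs $p,q,\varphi,\psi$.
Section~\ref{sec:proof} reads off the tables.

\section{Preliminary results}\label{sec:prelim}

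For $x>0$, put $u=x^2$, $v=2y$ and $ds=x\,dt$. System \eqref{main} becomes
\begin{equation}\label{fold}
\frac{du}{ds}=v,\qquad \frac{dv}{ds}=P(u)+Q(u)v .
\end{equation}
So the portrait of \eqref{main} consists of the portrait of \eqref{fold} in
$u>0$ and its mirror image. We keep the names $O,A,E,Y_\pm$ in the
$(u,v)$-plane and identify a number $\xi$ with the point $(\xi,0)$. An orbit
of \eqref{fold} that reaches $O$ from $u>0$, in finite time or not, is an
orbit of \eqref{main} tending to $O$. A segment $Y_+\to Y_-$ doubles to a
closed orbit, and so do its neighbors. Hence no limit cycle of \eqref{main}
meets the $y$-axis. The change $(v,s,Q)\mapsto(-v,-s,-Q)$ preserves the form
of \eqref{fold}; we call it \emph{duality}.

An upper (lower) \emph{arc} is a maximal piece of an orbit in $v>0$ ($v<0$).
It is the graph of a solution of $v'=P/v+Q$, and the flow runs to the right on
upper arcs and to the left on lower arcs. Since $(v^2)'=2P+2Qv$, an arc cannot
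blow up over a bounded interval, and each finite end lies on the $u$-axis.

The \emph{defect} of a nonvanishing function $\pi(u)$ is $d=P/\pi+Q-\pi'$. If
an arc $v$ has the same sign as $\pi$, then
\begin{equation}\label{cmp}
(v-\pi)'=-\frac{P}{v\pi}\,(v-\pi)+d .
\end{equation}
Thus, as $u$ increases, $v-\pi$ can vanish only by crossing zero upwards where
$d>0$, and only by crossing it downwards where $d<0$.

Besides the Poincar\'e--Bendixson theorem, we use three standard facts.
\begin{itemize}
\item The local portraits of hyperbolic, semi-hyperbolic and nilpotent
equilibria \cite[Theorems 2.15, 2.19, 3.5]{DLA}, together with the analyticity
of (strong) stable and unstable manifolds and their continuous dependence on
parameters. The form we need is Lemma~\ref{lem:local}.
\item The first Lyapunov coefficient of $\dot x=-\omega y$,
$\dot y=\omega x+\alpha x^2+\beta xy$ is $-\alpha\beta/(8\omega)$
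\cite[(3.4.11)]{GH}.
\item The Markus--Neumann theorem \cite[Section 1.9]{DLA}, as amended in
\cite{EJ}. Two polynomial flows on the Poincar\'e disc with finitely many
equilibria are topologically equivalent if a homeomorphism matches, with their
directions, their separatrices and one orbit from each complementary region.
Here the separatrices are the equilibria, the orbits at infinity, the limit
cycles and the boundary orbits of hyperbolic sectors.
\end{itemize}

\section{Local analysis of equilibria}\label{sec:local}

\subsection{Finite equilibria}
At a root $\xi$ of $P$, the eigenvalues of \eqref{fold} solve
\begin{equation}\label{char}
\mu^2-Q(\xi)\mu-P'(\xi)=0,
\end{equation}
and the eigenlines are $v=\mu(u-\xi)$. The point is a saddle if $P'(\xi)>0$,
and a node, focus or center if $P'(\xi)<0$. A double root is a saddle-node if
$Q(\xi)\ne0$ and a cusp if $Q(\xi)=0$. If $P(\xi)\ne0$, the orbit through
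$\xi$ is tangent to the line $u=\xi$ and bends to the side given by the sign
of $P(\xi)$. These local portraits can be summarized as follows.

\begin{lemma}\label{lem:local}
Fix $\xi\in\mathbb R$ and one side of it, left or right.
\begin{itemize}
\item[(a)] If $(u-\xi)P(u)>0$ near $\xi$ on this side, then exactly one upper
and one lower arc end at $\xi$ from this side.
\item[(b)] Otherwise, suppose that $P(\xi)=0\ne Q(\xi)$ and that \eqref{char}
has real roots. Then the arcs ending at $\xi$ from this side form a \emph{fan}
in the half-plane $(u-\xi)Q(\xi)v>0$. The arc of the fan farthest from the
$u$-axis is analytic at $\xi$, and its slope is the eigenvalue of largest
modulus.
\item[(c)] In all other cases no arc ends at $\xi$ from this side, and the
nearby orbits on this side go around $\xi$ from the line $u=\xi$ back to it.
\end{itemize}
\end{lemma}

We call the two arcs in (a) and the outermost arc in (b) \emph{principal}. We
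denote them by $U_\xi$ if upper and $D_\xi$ if lower; the side will be clear
from the context. The principal arcs of $O$ and $A$ are the separatrices of
these points for \eqref{main}.

\begin{proof}[Proof of Theorem~\ref{thm1}(i)--(vii)]
The equilibria of \eqref{main} other than $O$ are $(\pm\sqrt\xi,0)$, where
$\xi$ is a positive root of $P$. In (i) a simple root crosses $0$, and in (ii)
a double root lies at $0$. With $z=u+a_1/(2a_2)$, the second equation of
\eqref{fold} is
\[
\frac{dv}{ds}=\beta_1+\beta_2v+2a_2z^2+b_1zv,\qquad
\beta_1=-\frac{\Delta}{2a_2},\quad \beta_2=b_0-\frac{a_1b_1}{2a_2}.
\]
This is the Bogdanov--Takens normal form, and
$(a_0,b_0)\mapsto(\beta_1,\beta_2)$ is invertible. This gives (iii) and (v).

At $E$ the trace is $b_0-h$ and the determinant is $\omega^2=2\sqrt\Delta$.
For $b_0=h$, the coordinates $(u-e,-v/\omega)$ give the Lyapunov coefficient
$a_2b_1/(4\omega^2)$, which proves (iv).

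For (vi), double the right side of $\xi=0$. Case (a) of Lemma~\ref{lem:local}
gives a saddle and case (c) gives a center. In case (b), the orbits through
points of one semiaxis near $O$ belong to the fan and double to homoclinic
loops. Those through the other semiaxis pass outside the principal arc and
double to a hyperbolic sector.

Finally, if $Q\equiv0$ then \eqref{main} is the Hamiltonian system with energy
$y^2/2-a_0x^2/2-a_1x^4/4-a_2x^6/6$, which gives (vii).
\end{proof}

\subsection{Equilibria at infinity}\label{sec:inf}
The only term of degree five in \eqref{main} is $a_2x^5$, so $\infty_\pm$ are
the only equilibria at infinity. Call an arc \emph{infinite} if it is defined
for all large $u$.

\begin{lemma}\label{lem:inf}
Infinite upper arcs tend to $\infty_+$, and infinite lower arcs come from
$\infty_-$. If $a_2<0$ and $b_1=0$, no arc is infinite. If $a_2<0$ and
$b_1<0$, put $C=2a_2/b_1>0$. Then the infinite arcs are one lower arc
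\begin{equation}\label{Sigma}
\Sigma(u)=-Cu+(C^2+b_0C-2a_1)/b_1+O(1/u)
\end{equation}
and all the arcs below it. Lying below $\Sigma$ is an open condition on the
initial point and the parameters.
\end{lemma}

\begin{proof}
For $b_1<0$ put $(u,v)=(\varepsilon^{-1},w\varepsilon^{-2})$, and for $b_1=0$
put $(u,v)=(\varepsilon^{-2},w\varepsilon^{-3})$. After multiplication by
$\varepsilon$, the field becomes
\begin{align*}
\dot\varepsilon&=-\varepsilon w, &
\dot w&=(b_1+b_0\varepsilon)w-2w^2
 +2\varepsilon(a_2+a_1\varepsilon+a_0\varepsilon^2) && (b_1<0),\\
\dot\varepsilon&=-\varepsilon w/2, &
\dot w&=2a_2-3w^2/2+O(\varepsilon) && (b_1=0).
\end{align*}
In both charts, large values of $|w|$ decrease as $u$ increases. So an
infinite arc converges to an equilibrium on $\varepsilon=0$. In the second
chart there is none if $a_2<0$, and there are two nodes with $w\ne0$ if
$a_2>0$.

In the first chart, $w=b_1/2$ is a repelling node. The point $w=0$ has the
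eigenvalues $b_1$ and $0$. Its center manifold is
\[
w=-C\varepsilon+\frac{C^2+b_0C-2a_1}{b_1}\,\varepsilon^2+O(\varepsilon^3),
\qquad C=\frac{2a_2}{b_1},
\]
and $\dot\varepsilon=C\varepsilon^2+O(\varepsilon^3)$ on it. If $a_2>0$, this
point attracts a half-neighborhood along the center direction. If $a_2<0$,
exactly one orbit $\Sigma$ in $\varepsilon>0$ converges to it, and does so in
backward time. The other infinite arcs then come from the node, so they
satisfy $v\sim b_1u^2/2$ and lie below $\Sigma$. Conversely, an arc below
$\Sigma$ cannot reach the $u$-axis on its right. In every case
$|y|/x\to\infty$ along an infinite arc.
\end{proof}

Doubling gives Theorem~\ref{thm1}(viii). For $a_2>0$, both $\infty_+$ and
$\infty_-$ have an elliptic sector. For $a_2<0=b_1$, a neighborhood of
infinity is filled with closed orbits. For $a_2<0$ and $b_1<0$, the arc
$\Sigma$ and its mirror image bound an elliptic sector at $\infty_-$, and the
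other sectors are hyperbolic.

\section{Limit cycles and separatrix connections}\label{sec:global}

\subsection{Finite connections}
Call a pair $(\xi,\eta)$ \emph{admissible} in either of two cases:
\begin{itemize}
\item $0\le\xi<e<\eta$, with $P>0$ on $(\xi,e)$ and $P<0$ on $(e,\eta)$;
\item $(\xi,\eta)=(0,r)$ in $\Omega_{10}$.
\end{itemize}
Consider the principal arcs on the right of $\xi$ and on the left of $\eta$.
In $\Omega_{10}$, the arc $U_\eta$ exists only for $b_0<h$ and $D_\eta$ only
for $b_0>h$. We say that such an arc \emph{overshoots} if it exists and
reaches the vertical line through the other point of the pair with $v\ne0$.

\begin{lemma}[Shooting]\label{lem:shoot}
For each admissible pair there are numbers $p(\xi,\eta)$ and $q(\xi,\eta)$,
independent of $b_0$, such that
\[
\begin{array}{llll}
U_\xi\text{ overshoots},&U_\xi=U_\eta,&U_\eta\text{ overshoots}
 &\text{according as }b_0>p,\ b_0=p,\ b_0<p;\\
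D_\eta\text{ overshoots},&D_\xi=D_\eta,&D_\xi\text{ overshoots}
 &\text{according as }b_0>q,\ b_0=q,\ b_0<q.
\end{array}
\]
They are continuous in $\xi,\eta$ and the coefficients, and decreasing in
$b_1$. For pairs of the first kind, $p$ is strictly increasing and $q$ is
strictly decreasing in each of $\xi$ and $\eta$.
\end{lemma}

\begin{proof}
The argument does not use the sign of $b_1$, so by duality we may treat only
the upper arcs.

Exactly one of the three alternatives holds. Indeed, for a pair of the first
kind, $U_\xi$ is defined on $(\xi,e)$ and $U_\eta$ on $(e,\eta)$. By
Lemma~\ref{lem:local}(b) they cannot both end at $e$, so their domains
overlap. If they differ, the higher one overshoots, because no arc above a
principal upper arc ends at the same point. In $\Omega_{10}$, the arc $U_\xi$
either overshoots or belongs to the fan of $\eta$, and then the same argument
applies.

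Both overshooting alternatives are open in all the data. (When $\xi$ or $\eta$
approaches a saddle, its arcs approach the separatrices.) Both also occur. For
$b_0\gg0$ the line $v=u-\xi$ has positive defect on $(\xi,\eta]$, since
$P/(u-\xi)$ is bounded below. The arc $U_\xi$ starts above this line, by
\eqref{char} or because its tangent is vertical, and hence overshoots. In the
same way, the line $v=\eta-u$ forces $U_\eta$ to overshoot for $b_0\ll0$.
Therefore, for some $b_0$, the two arcs are a single arc $\gamma$.

Now increase $b_0$ or $b_1$, so that $\gamma$ acquires a positive defect.
Suppose that $U_\xi-\gamma\le0$ at some point. By \eqref{cmp}, this difference
is negative to the left of that point, and it is increasing near $\xi$, where
$P>0$. This is impossible, since it tends to $0$ at $\xi$. So $U_\xi>\gamma$.
Symmetrically $U_\eta<\gamma$; in $\Omega_{10}$ this follows by comparing the
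slopes $Q(\eta)$, if $U_\eta$ still exists. Hence $U_\xi$ overshoots.
Decreasing $b_0$ or $b_1$ has the opposite effect. This defines $p$ and gives
its monotonicity in $b_1$, and openness gives its continuity.

Finally, let $b_0=p(\xi,\eta)$. If $\eta$ is moved towards $e$, then
$\gamma=U_\xi$ overshoots, so $p$ decreases. If $\xi$ is moved towards $e$,
then $\gamma=U_\eta$ overshoots, so $p$ increases.
\end{proof}

The functions in Theorem~\ref{thm1}(xi) are $p=p(0,r)$ and $q=q(0,r)$.

\subsection{Limit cycles and homoclinic loops}

\begin{lemma}[Uniqueness]\label{lem:unique}
Let $b_1\ne0$ and $m=-b_0/b_1$. If \eqref{fold} has a closed orbit, then
$a_2P(m)<0$, and the divergence integral $\oint Q\,ds$ has the sign of
$a_2b_1$. Consequently there is at most one closed orbit, and it is
hyperbolic.
\end{lemma}

\begin{proof}
The change $(u,v)\mapsto(-u,-v)$ reverses the signs of $a_2$, $b_1$ and
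$P(m)$, so we may assume that $a_2>0$. A closed orbit cannot cross the
$u$-axis beyond the larger root of $P$, and it meets a transversal at most
once. So it consists of two arcs over an interval $[\xi,\eta]$ containing $e$.
By the divergence theorem, its interior $\mathcal D$ satisfies
\begin{equation}\label{green}
\iint_{\mathcal D}(u-m)\,du\,dv=0 .
\end{equation}
In particular $z_-=m-\xi$ and $z_+=\eta-m$ are positive.

Put $\theta=\min\{1,z_-/z_+\}$ if $P(m)<0$, and $\theta=1$ otherwise. Let $v$
be either arc. For $0\le z\le Z:=\min\{z_-,\theta z_+\}$ define
\[
v_1(z)=v(m-z),\qquad v_2(z)=\theta^2v(m+z/\theta).
\]
Then $v_1v_1'=-P(m-z)+b_1zv_1$ and
$v_2v_2'=\theta^3P(m+z/\theta)+b_1zv_2$. Hence $\delta=v_2^2-v_1^2$ satisfies
\[
\delta'=\frac{2b_1z}{v_1+v_2}\,\delta+2R(z),\qquad
R(z)=(1+\theta^3)P(m)-(1-\theta^2)P'(m)z+2a_2(1+\theta)z^2 .
\]
The coefficient of $\delta$ is integrable on $[0,Z]$, because $v$ vanishes
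like a square root at $\xi$ and $\eta$. So the product of $\delta$ and a
positive continuous integrating factor has a derivative with the sign of $R$.

If $P(m)\ge0$, then $\delta(0)=0$ and $R>0$ for $z>0$, so $\delta>0$ on
$(0,Z]$. The left part of $\mathcal D$, reflected in $u=m$, then lies strictly
inside the right part. This contradicts \eqref{green}.

Thus $P(m)<0$, and $R$ changes sign exactly once on $z>0$, from negative to
positive. Moreover $\delta(0)=(\theta^4-1)v(m)^2\le0$ and
$\delta(Z)=-v_1(Z)^2\le0$. Hence $\delta<0$ on $(0,Z)$. If $\theta=1$, this
again contradicts \eqref{green}. So $Z=z_-=\theta z_+$, and
\[
\int_m^\eta\frac{u-m}{|v|}\,du=\int_0^Z\frac{z\,dz}{|v_2|}
>\int_0^Z\frac{z\,dz}{|v_1|}=\int_\xi^m\frac{m-u}{|v|}\,du .
\]
Adding these inequalities for the two arcs gives $\oint(u-m)\,ds>0$, as
claimed. All closed orbits are therefore nested and hyperbolic, with the same
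stability. By Poincar\'e--Bendixson there is at most one.
\end{proof}

A closed orbit of \eqref{fold} in $u>0$ must surround $E$, so it can exist
only in $\Omega_E$. There the admissible pairs fill a rectangle. Its outer
sides are $\xi=0$ and $\eta=r$ if $a_2>0$. If $a_2<0$, its only outer side is
$\xi=r$, and $\eta$ is unbounded.

\begin{prop}\label{prop:phi}
In $\Omega_E$, the function $G(\xi,\eta)=p(\xi,\eta)-q(\xi,\eta)$ has exactly
one zero $(\xi_*,\eta_*)$ on the outer sides. The number
$\varphi=p(\xi_*,\eta_*)=q(\xi_*,\eta_*)$ has the properties concerning limit
cycles and loops in Theorem~\ref{thm1}(x). In $\Omega_{14}$,
\begin{equation}\label{between}
\begin{aligned}
q<p&\ \Longrightarrow\ \xi_*=0,\ \eta_*<r,\ q<\varphi<p;\\
p<q&\ \Longrightarrow\ \xi_*>0,\ \eta_*=r,\ p<\varphi<q;\\
p=q&\ \Longrightarrow\ \xi_*=0,\ \eta_*=r,\ p=\varphi=q.
\end{aligned}
\end{equation}
\end{prop}

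\begin{proof}
By Lemma~\ref{lem:shoot}, $G$ is continuous and strictly increasing in both
variables. For $b_0=h$, no arc ends at $E$. Hence, for fixed $\xi$ and $\eta$
near $e$, both $U_\xi$ and $D_\xi$ overshoot, that is,
$p(\xi,\eta)<h<q(\xi,\eta)$ and $G<0$. Likewise $G>0$ for fixed $\eta$ and
$\xi$ near $e$. If $a_2<0$, then also $G(r,\eta)>0$ for large $\eta$. To see
this, take $b_0=q(r,\eta_1)$ for some $\eta_1$. Then $U_r$ and $D_r$ both have
finite ends (Lemma~\ref{lem:inf}), and $q(r,\eta)<b_0<p(r,\eta)$ for any
$\eta$ beyond them.

It follows that the zeros of $G$ form a continuous decreasing curve from the
corner $(e,e)$ to a single point $(\xi_*,\eta_*)$ on the outer sides. This
point depends continuously on the coefficients. The monotonicity of $p$ and
$q$ gives \eqref{between}.

Let $b$ be the common value of $p$ and $q$ along this curve. Its interior
points correspond exactly to the closed orbits in $u>0$, each occurring for
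$b_0=b$. Its endpoint corresponds to the only separatrix loop. If $b_1=0$, the
divergence is $b_0$, so $b\equiv0$. If $b_1<0$, Lemma~\ref{lem:unique} shows
that $b$ is injective on the interior, hence strictly monotone. Since
$m\in(\xi,\eta)$, we have $b=-b_1m\to h$ at the corner. So the interior values
of $b$ fill the open interval between $h$ and $\varphi$. Finally, $m$ lies
between the two roots of $P$, so $b-h=-b_1(m-e)$ has the sign of $a_2$.
\end{proof}

\subsection{Periodic-annulus breaking}

\begin{lemma}[Tangent barriers]\label{lem:barrier}
Let $v$ be a principal arc on the right of a root $\xi$, with slope $\mu\ne0$.
Suppose that $\pi=\mu(u-\xi)+\nu(u-\xi)^2$ has defect $\kappa(u-\xi)$, where
$\kappa$ is a constant. Then $\sgn(v-\pi)=\sgn\kappa$ as long as $v$ and $\pi$
do not vanish.
\end{lemma}

\begin{proof}
The other eigenvalue $\bar\mu$ satisfies $\bar\mu/\mu\le1$ and
$\mu\bar\mu=-P'(\xi)$. If the analytic function $v-\pi$ has leading term
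$c(u-\xi)^n$, then $n\ge2$, and \eqref{cmp} gives
\[
(n-\bar\mu/\mu)\,c\,(u-\xi)^{n-1}+O\big((u-\xi)^n\big)=\kappa(u-\xi).
\]
So either $\kappa=0$ and $v\equiv\pi$, or $n=2$ and $c$ has the sign of
$\kappa$. By \eqref{cmp} the sign persists.
\end{proof}

\begin{prop}\label{prop:psi}
Let $a_2<0$ and $b_1<0$, and suppose that $A$ has a lower principal arc $D$ on
its right. Then $D$ has a finite right end, equals $\Sigma$, or lies below
$\Sigma$, according as $b_0>\psi$, $b_0=\psi$, or $b_0<\psi$. In $\Omega_{12}$
this holds for a unique continuous function $\psi$.
\end{prop}

\begin{proof}
Outside $\Omega_{12}$ we have $P(r)=0$, and the slope $\mu<0$ of $D$ is the
smaller root of \eqref{char}. The tangent line $\pi=\mu(u-r)$ has defect
$\kappa(u-r)$ with $\kappa=b_1(C+\mu)/\mu$, which has the sign of $C+\mu$. By
Lemma~\ref{lem:barrier} and \eqref{Sigma}, the three alternatives correspond
to $\mu>-C$, $\mu=-C$ and $\mu<-C$.

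Now $\mu$ increases strictly with $b_0$. Its range is
$(-\infty,-\sqrt{-2a_1}\,]$ in $\Omega_3$ and $(-\infty,0)$ elsewhere. If $-C$
is in this range, substituting $\mu=-C$ in \eqref{char} gives the first line
of \eqref{psi}. If not, $\mu<-C$ always holds, in agreement with
$\psi=+\infty$.

In $\Omega_{12}$ we have $A=O$ and $P(0)>0$. The first alternative means that
$b_0>q(0,\eta)$ for some $\eta$, so it is open and it occurs. The third is
open by Lemma~\ref{lem:inf}. It occurs for $b_0\ll0$, because $D$ starts below
the line $v=-2Cu$, whose defect
\[
-\frac{a_0}{Cu}+b_0-\frac{a_1}{C}+2C+\frac{b_1u}{2}
\]
is then negative. So $D=\Sigma$ for some value $b_0=\psi$. Increasing $b_0$
raises $D$, as in Lemma~\ref{lem:shoot}, and lowers the asymptote
\eqref{Sigma} of $\Sigma$. Decreasing $b_0$ does the opposite. This proves the
trichotomy, and openness gives the continuity of $\psi$.
\end{proof}

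\subsection{The order of the critical values in $\Omega_{14}$}

\begin{prop}\label{prop:order}
The assertions of Theorem~\ref{thm1}(xi) about \eqref{orders} and $\sigma$
hold.
\end{prop}

\begin{proof}
Take $b_0=h$ and put
\[
u=e+(r-e)z,\qquad |v|=\sqrt{2a_2(r-e)^3}\;w,\qquad
\beta=|b_1|\sqrt{\frac{r-e}{2a_2}},\qquad k=\frac{e}{r-e}.
\]
The left arc $U_r$ becomes the solution of
\[
ww'=-z(1-z+\beta w),\qquad w(1)=0,
\]
and $D_r$ becomes the same solution with $-\beta$ in place of $\beta$. For any
real $\beta$, let $z=-\ell(\beta)$ be the left end of this solution. Then
$\ell>0$, because no arc ends at $E$. For $\beta=0$ we have
$w^2=(1-z)^2(1+2z)/3$, so $\ell(0)=1/2$. The line $u=0$ is $z=-k$, so
Lemma~\ref{lem:shoot} gives
\begin{equation}\label{signs}
\sgn(p-h)=\sgn\big(\ell(\beta)-k\big),\qquad
\sgn(q-h)=\sgn\big(k-\ell(-\beta)\big).
\end{equation}

We claim that $\ell$ is strictly increasing. First, $1+\beta w>0$ along the
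arc: for $\beta<0$ the constant $-1/\beta$ is a subsolution, and the arc could
not descend from it to $w(1)=0$. We may therefore put
\[
W=\int_0^w\frac{\tau\,d\tau}{1+\beta\tau},\qquad\text{so that}\qquad
W'=-z+\frac{z^2}{1+\beta w}.
\]
In particular $W\le(1-z^2)/2$, and $\ell$ is finite. Since
$\beta^2W=\beta w-\log(1+\beta w)$, the product $\beta w$ increases with
$\beta$ for fixed $W$. So the right side of the equation for $W$ decreases
with $\beta$. Near $z=1$ we have $W\sim\mu^2(1-z)^2/2$, where the positive
root $\mu$ of $\mu^2=1+\beta\mu$ increases with $\beta$. Comparing solutions
from right to left, we find that $\beta_1<\beta_2$ implies $W_1<W_2$ on the
whole domain of $W_1$. If the two had the same left end, then $w_1\sim w_2$
there. This would give $\beta_1w_1<\beta_2w_2$ and $W_2'<W_1'$ near that end,
contradicting $W_1<W_2$. The claim follows.

Now $\sigma=a_2(r-3e)$ has the sign of $\ell(0)-k$. So \eqref{signs} gives all
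the assertions involving $\sigma$, as well as the uniqueness of the solutions
of $p=h$ and $q=h$. The identity $q=-p$ for $b_1=0$ follows by duality.

For $b_1<0$, the inequality $h<\varphi$ and \eqref{between} allow only the
listed orders. To realize them, fix $\beta>0$ and let $k$ increase through
$(0,\infty)$. By \eqref{signs} we pass successively through
\[
q<h<p,\qquad q=h<p,\qquad h<\min\{p,q\},\qquad p=h<q,\qquad p<h<q .
\]
On the middle interval the continuous function $p-q$ changes from positive to
negative, so it takes all three signs.
\end{proof}

\section{Proof of the bifurcation and phase-portrait classifications}
\label{sec:proof}

It remains to follow the separatrices. We use Lemma~\ref{lem:local} for the
possible ends of an arc, and the fact that arcs do not cross. In $\Omega_E$
with $b_0\neq\varphi$ there is no separatrix loop. So, by
Poincar\'e--Bendixson, a separatrix that is confined to a bounded part of
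$u>0$ and does not tend to $O$ or $A$ tends to $K$. We call such a separatrix
\emph{trapped}.

\subsection{The case $a_2<0$}
If $r>0$, then $P<0$ on $[0,r)$, so the two left arcs of $A$ give
$Y_+\to A\to Y_-$. If $b_1=0$, omit $\Sigma$ in what follows. All arcs then
have finite right ends, in agreement with $\psi=-\infty$.

\emph{Rows 1--5.} Outside $\Omega_E$ we have $P<0$ on $(r,\infty)$. An arc
followed to the left from there either ends in a fan of $A$ or reaches
$Y_\pm$. Suppose that $A$ has no lower fan on its right. Then $\Sigma$ reaches
$Y_-$, and so does the continuation of the upper principal arc, if there is
one. This gives rows 1 and 2.

Otherwise, apply Proposition~\ref{prop:psi}. For $b_0>\psi$, the arc $D$
continues an upper arc coming from $Y_+$, and $\Sigma$ passes below $D$ to
$Y_-$. For $b_0=\psi$, the arc $D=\Sigma$ is the only orbit from $\infty_-$ to
$A$. For $b_0<\psi$, the arc $\Sigma$ and all arcs between it and $D$ are
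caught in the fan. This gives rows 3--5. In rows 4 and 5, the arcs of the fan
above $\Sigma$ continue arcs coming from $Y_+$. When $A=O$, they double to an
unbounded family of homoclinic orbits.

\emph{Rows 6--10.} Let $U$ and $D$ be the right arcs of $A$. Here $\xi_*=r$,
and $b_0=\varphi$ gives the loop. For $b_0>\varphi$, the arc $U$ overshoots
$\eta_*$ and $D$ does not reach it. So $U$ crosses the axis beyond the end of
$D$ and passes below $D$ to $Y_-$, while $D$ is trapped. For $b_0<\varphi$ the
roles are exchanged. Now $U$ is trapped, and if $D$ has a finite end, it
continues an arc that comes from $Y_+$ above $U$.

Since $D$ has a finite end for $b_0=\varphi$, Proposition~\ref{prop:psi} gives
$\psi<\varphi$. It also shows that $\Sigma$ passes below $D$ to $Y_-$ for
$b_0>\psi$, equals $D$ for $b_0=\psi$, and is trapped above $D$ for
$b_0<\psi$.

\subsection{The case $a_2>0$}
Here $P>0$ on $(r,\infty)$, so every arc in that range is infinite. Hence
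$\infty_-\to A\to\infty_+$. Also, an arc passing above $A$ tends to
$\infty_+$, and an arc passing below $A$ comes from $\infty_-$. This settles
row 11.

\emph{Rows 12--15.} In $\Omega_9\cup\Omega_{13}$ we have $P<0$ on $(0,r)$. So
each left arc of $A$ reaches $Y_\pm$ or ends in a fan of $O$. If there is no
fan, we obtain row 12.

Otherwise $P=2a_2u(u-r)$, and the principal arc $v$ of $O$ has a slope $\mu$
with the sign of $b_0$. The parabola $\pi=\mu u(1-u/r)$ has defect $\kappa u$,
where $\kappa=b_1+2\mu/r$. By Lemma~\ref{lem:barrier} and \eqref{cmp}, when
$\kappa\ne0$ the difference $v-\pi$ has the sign of $\kappa$ and increasing
modulus. So $v$ passes $A$ if $\kappa\mu>0$, equals $\pi$ if $\kappa=0$, and
ends before $A$ if $\kappa\mu<0$. In the first case the left arc of $A$ in the
same half-plane is caught in the fan. In the last case it passes outside $v$,
and the continuation of $v$ reaches the $y$-axis.

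If $b_0<0$, then $\kappa\mu>0$. If $b_0>0$, then $\mu$ increases with $b_0$
through $[\sqrt{-2a_1},\infty)$. Substituting $\mu=-b_1r/2$ in \eqref{char}
shows that $\sgn\kappa=\sgn(b_0-\psi)$. This gives rows 13--15.

\emph{Rows 16--19.} In $\Omega_{10}$, for $b_0\ge h$ no upper arc ends at $A$
from the left, so $U_0$ overshoots. Thus $p<h$, and dually $h<q$; this gives
row 19. Let $b_0>h$, the other case being dual. If $b_0>q$, then $D_r$ reaches
$Y_-$ and $D_0$ lies in the fan of $A$. If $b_0=q$, these two arcs coincide.
If $b_0<q$, then $D_0$ comes from $\infty_-$, while $D_r$ crosses the axis in
$(0,r)$ and then passes above $A$.

\emph{Rows 20--27.} In $\Omega_{14}$, Lemma~\ref{lem:shoot} gives
\[
\begin{array}{lll}
O\to\infty_+\ \text{ if }b_0>p,\qquad&O\to A\ \text{ if }b_0=p,\qquad
 &Y_+\to A\ \text{ if }b_0<p,\\
A\to Y_-\ \text{ if }b_0>q,&A\to O\ \text{ if }b_0=q,
 &\infty_-\to O\ \text{ if }b_0<q.
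\end{array}
\]
For $b_0=\varphi$, these connections and the loop in \eqref{between} give rows
25--27. Let $b_0>\varphi$, the other case being dual. By \eqref{between},
exactly one of the conditions in rows 20--24 holds.

In row 21 we have $\eta_*=r$. The arc $D_r$ overshoots $\xi_*$ and $U_r$ does
not reach it. So the continuation of $D_r$ passes above $U_r$ to $\infty_+$.
In row 22 we have $\xi_*=0$, and in the same way the continuation of $U_0$
passes below $D_0$ to $Y_-$. In all five rows, the incoming separatrices not
yet accounted for are enclosed by the outgoing ones and by segments of $u=0$
and $u=r$ through which the flow exits. They are therefore trapped, and come
from $K$.

\subsection{Completion of the proofs}
Consider an orbit segment in $u>0$ that is neither a separatrix nor closed.
Each of its two ends is one of the following: a transversal crossing of
$Y_\pm$; the point $E$; the limit cycle; the inner side of the loop; the
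interior of a fan; or a node-like point at infinity. Each of these is an open
condition. So both ends are constant on every region cut out by the
separatrices, and can be read off from its boundary. The inside of a loop is
filled with closed orbits if $b_0=b_1=0$. Otherwise its orbits join the loop
and $E$, in the direction fixed by the stability of $E$.

The periodic annuli that meet the $y$-axis are the doubles of the regions
running from $Y_+$ to $Y_-$. An orbit of such a region crosses the $u$-axis
where $P<0$. If it crosses on the left of $A$, then both left arcs of $A$ lie
outside it and reach $Y_\pm$. Conversely, if these arcs reach $Y_\pm$, so do
the orbits just inside them. If it crosses on the right of $A$, then $a_2<0$,
and $\Sigma$ is absent or passes outside it. Conversely, in that case every
orbit crossing the axis far enough to the right runs from $Y_+$ to $Y_-$. This
gives the list of annuli in Theorem~\ref{thm2} and completes
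Theorem~\ref{thm1}.

The cyclic order of the separatrices at each equilibrium is fixed by
Section~\ref{sec:local}. Hence the data in Theorem~\ref{thm2} determine the
separatrix configuration and, by the Markus--Neumann theorem, the portrait.
The half-turn $(x,y)\mapsto(-x,-y)$ carries each list to its dual, which
identifies the two halves of a row of Table~\ref{t2} when there is no limit
cycle. Finally, rows 2 and 3, and rows 6 and 8 without a limit cycle, agree
outside a closed orbit of the outer annulus and differ by this half-turn
inside it. Twisting the annulus by half a turn along its orbits gives the
remaining equivalences. \qed

\begin{thebibliography}{99}

\bibitem{CSTW} C. Cao, N. Sadri, Y. Tang and Z. Wang, \emph{Global dynamics
and periodic-annulus bifurcations in a reversible quintic Li\'enard system},
arXiv:2610.26699 (2026).

\bibitem{Chr} C. Christopher, \emph{An algebraic approach to the
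classification of centers in polynomial Li\'enard systems}, J. Math. Anal.
Appl. 229 (1999), 319--329.

\bibitem{Coppel} W. A. Coppel, \emph{Some quadratic systems with at most one
limit cycle}, Dynamics Reported 2 (1989), 61--88.

\bibitem{Duff} G. F. D. Duff, \emph{Limit-cycles and rotated vector fields},
Ann. of Math. 57 (1953), 15--31.

\bibitem{DH} F. Dumortier and C. Herssens, \emph{Polynomial Li\'enard
equations near infinity}, J. Differential Equations 153 (1999), 1--29.

\bibitem{DLA} F. Dumortier, J. Llibre and J. C. Art\'es, \emph{Qualitative
Theory of Planar Differential Systems}, Springer, 2006.

\bibitem{EJ} J. G. Esp\'in Buend\'ia and V. Jim\'enez L\'opez, \emph{On the
Markus--Neumann theorem}, J. Differential Equations 265 (2018), 6036--6047;
arXiv:1707.05504.

\bibitem{GGPT} A. Gasull, H. Giacomini, S. P\'erez-Gonz\'alez and
J. Torregrosa, \emph{A proof of Perko's conjectures for the Bogdanov--Takens
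system}, J. Differential Equations 255 (2013), 2655--2671.

\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations,
Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.

\bibitem{LS} I. S. Labouriau and E. Sovrano, \emph{Chaos in periodically
forced reversible vector fields}, arXiv:1901.09009 (2019).

\bibitem{LRW} C. Li, C. Rousseau and X. Wang, \emph{A simple proof for the
unicity of the limit cycle in the Bogdanov--Takens system}, Canad. Math. Bull.
33 (1990), 84--92.

\bibitem{Perko} L. M. Perko, \emph{A global analysis of the Bogdanov--Takens
system}, SIAM J. Appl. Math. 52 (1992), 1172--1192.

\end{thebibliography}
\end{document}
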